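\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bD}{\mathbf D}
\newcommand{\mBY}{\mathfrak m_{BY}(\Sigma;\Omega,g)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Brown-York mass and a Dirac eigenvalue]
{A short proof of the Shi-Tam theorem for quasi-positive boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Tam showed that the Brown-York mass remains nonnegative, and
vanishes only for Euclidean domains, when the Gaussian and mean
curvatures of the boundary are allowed to have zeros. We prove both
statements by following one Dirac eigenvalue along a quasi-spherical
foliation. The proof uses neither the positive mass theorem nor the
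nondegenerate case of the result.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, as in \cite{ST19}, $(\Omega,g)$ is a compact, connected,
orientable Riemannian three-manifold with smooth boundary. If its scalar
curvature is nonnegative, how large can the mean curvature $H$ of a
boundary component $\Sigma$ be? The Brown-York mass $\mBY$, defined in
\eqref{e-BY}, compares the integral of $H$ with its Euclidean value. The
basic result is the following.

\begin{thm}[Shi-Tam \cite{ST02}]\label{t-2002}
Suppose that $g$ has nonnegative scalar curvature, and that the Gaussian
and mean curvatures of $\p\Omega$ are positive. Then every component of
$\p\Omega$ has nonnegative Brown-York mass. If one of these masses is
zero, then $\p\Omega$ is connected and $\Omega$ is a Euclidean domain.
\end{thm}

Call a function \emph{quasi-positive} if it is nonnegative and not
identically zero. The purpose of this note is to give a short proof of
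the following extension.

\begin{thm}[Shi-Tam \cite{ST19}]\label{t-main}
Let $\Sigma$ be a component of $\p\Omega$, and suppose that
\begin{enumerate}
\item[(a)] the mean curvature $H$ is nonnegative on $\p\Omega$;
\item[(b)] the Gaussian curvature $K$ of $\Sigma$ is quasi-positive;
\item[(c)] the scalar curvature $R$ of $g$ is nonnegative.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(i)] \underline{Positivity}: $\mBY\ge0$.
\item[(ii)] \underline{Rigidity}: If $\mBY=0$, then $(\Omega,g)$ is
isometric to a convex body in $\R^3$. In particular $\p\Omega=\Sigma$
and $\Omega$ is homeomorphic to a ball.
\end{enumerate}
\end{thm}

The proof in \cite{ST19} treats several cases. For disconnected boundary,
it glues four copies of $\Omega$, smooths the corners and applies the
extension of Theorem \ref{t-2002} in \cite{ST04}. For connected boundary,
it embeds $\Sigma$ in hyperbolic spaces of small curvature and applies
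\cite{ST07}. Rigidity is then obtained from the minimal surfaces of
Meeks-Simon-Yau \cite{MSY} and the weak inverse mean curvature flow of
Huisken-Ilmanen \cite{HI}.

None of these tools is needed here, and the metric $g$ is never deformed.
We introduce a number $\mu\ge0$ which measures the failure of $\Omega$ to
carry a parallel spinor. If $\mu=0$, then $\Omega$ is a convex body. If
$\mu>0$, then the \emph{strictly positive} function $H+2\mu$ can take the
place of $H$, and we obtain
\begin{equation}\label{e-gap}
\mBY\ge\frac{\mu\,|\Sigma|}{4\pi}.
\end{equation}
This one alternative deals with the zeros of $H$, the other boundary
components and the equality case. To prove \eqref{e-gap}, we show that a
weighted Dirac eigenvalue of $\Sigma$ is at least $1$, and we bound the
same eigenvalue from above by differentiating it along Bartnik's
quasi-spherical foliation \cite{Bartnik}. The eigenvalue is conformally
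invariant, which takes care of the zeros of $K$.

Apart from the embedding results behind the definition of the mass, we
quote two existence theorems. One concerns a linear boundary problem for
the Dirac operator on a smooth compact manifold, and the other concerns
the quasi-spherical equation. We need no positive mass theorem, ADM
asymptotics or nonsmooth metrics, and Theorem \ref{t-2002} comes out as a
special case.

Several ideas are borrowed. The use of spinors goes back to Witten
\cite{Witten}. The lower eigenvalue bound, Lemma \ref{l-lower}, is the
argument of Hijazi and Montiel \cite{HM} for $H>0$, with the gradient term
kept rather than discarded. Testing with a constant spinor is also taken
from \cite{HM}. The upper bound, Lemma \ref{l-upper}, is a weighted form of
an inequality of Raulot \cite{Raulot}, who combined the quasi-spherical
extension with Herzlich's positive mass theorem. The monotonicity formula
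\eqref{e-mono} is from \cite{ST02}. What we add is the alternative on
$\mu$, and the first-crossing argument in Lemma \ref{l-upper} which
replaces the positive mass theorem.

Among other spinorial approaches, B\"ar \cite{Baer} bounds the total mean
curvature of general spin fill-ins, though not by the Euclidean value.
Mondal and Yau obtain positivity of the mass under an additional
hypothesis on spinors \cite{MY24}, or for a special class of data
\cite{MY26}. Montiel \cite{Montiel} has proposed a proof of Theorem
\ref{t-2002} with no exterior region, on which we do not
rely.\footnote{In the notation of Section \ref{s-pos}, Theorem A of
\cite{Montiel} asserts that
$\int|\bD\phi||\phi|\ge\frac12\int H|\phi|^2$ for every $\phi$. As stated,
this fails on the unit sphere of $\R^3$ for $\phi=\xi_+$, where $\xi$ is a
constant unit spinor: the two sides are $\pi^2/2$ and $2\pi$.}

Section \ref{s-pos} contains the proofs of \eqref{e-gap} and of
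positivity. Rigidity follows in Section \ref{s-rig}.

\section{Positivity}\label{s-pos}

We begin with the definition of the mass. Mean curvature is taken with
respect to the outward normal, so that the unit sphere has $H=2$. Let
$\gamma$ be the metric induced on $\Sigma$. By (b) and Gauss-Bonnet,
$\Sigma$ is a sphere.

If $K>0$, then $(\Sigma,\gamma)$ embeds isometrically in $\R^3$ as a smooth
strictly convex surface \cite{Nirenberg}. If only $K\ge0$, take metrics
$\gamma_j$ of positive curvature converging smoothly to $\gamma$. By
\cite{GL,HZ}, their embeddings $X_j$ are bounded in $C^2$ after
translations, and a subsequence converges in $C^1$ to a $C^{1,1}$ isometric
embedding $X$ of $(\Sigma,\gamma)$ as a convex surface. The mean curvature
$H_0$ of such an embedding exists almost everywhere, and
\[
M(\gamma)=\int_\Sigma H_0\,d\sigma
\]
does not depend on the embedding; see \cite{ST04}. The Brown-York mass
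\cite{BY} is
\begin{equation}\label{e-BY}
\mBY=\frac1{8\pi}\Big(M(\gamma)-\int_\Sigma H\,d\sigma\Big).
\end{equation}
We have $H_0=-\la\Delta_\gamma X,\nu\ra$. Along the subsequence, the normals
converge uniformly and $\Delta_{\gamma_j}X_j\to\Delta_\gamma X$ weakly in
$L^2$. Hence
\begin{equation}\label{e-cont}
M(\gamma_j)\to M(\gamma).
\end{equation}

Next we fix notation for spinors; see \cite[\S\S2--6]{HM}. An oriented
Riemannian three-manifold $N$ is spin. We write $\nabla$ for the spinor
connection, $D$ for the Dirac operator, and $\la\cdot,\cdot\ra$ for the
real part of the Hermitian product. On a closed surface in $N$ with unit
normal $\nu$, mean curvature $H$ and local orthonormal frame $e_1,e_2$, put
\begin{equation}\label{e-B}
B=\nu\cdot\sum_{a=1}^2e_a\cdot\nabla_{e_a}=\nabla_\nu+\nu\cdot D,
\qquad \bD=B+\frac H2 .
\end{equation}
Then $\bD$ is the intrinsic Dirac operator of the surface. A sphere has
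only one spin structure, so on a sphere $\bD$ depends only on the induced
metric. The operator $\bD$ is elliptic and self-adjoint, and it
anticommutes with multiplication by $\nu$. It therefore interchanges the
two summands of the orthogonal splitting
\[
\phi=\phi_++\phi_-,\qquad \phi_\pm=\tfrac12(\phi\pm i\nu\cdot\phi).
\]

\begin{rem}\label{r-spin}
We use three standard facts.
\begin{enumerate}
\item If $N$ is compact and $\nu$ points outward, then the Lichnerowicz
formula integrates to
\begin{equation}\label{e-L}
\int_N\Big(|\nabla\psi|^2+\frac R4|\psi|^2-|D\psi|^2\Big)
=\int_{\p N}\la B\psi,\psi\ra .
\end{equation}
\item Let $N$ be compact and connected, with $\p N\ne\emptyset$. For each
smooth spinor $\phi$ on $\p N$ there is a smooth $\psi$ with $D\psi=0$ in
$N$ and $\psi_+=\phi_+$ on $\p N$. The same is true with $-$ in place of
$+$. No curvature assumption is involved \cite[\S6]{HM}.
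\item The group $\mathrm{Spin}(3)=SU(2)$ acts simply transitively on the
unit sphere of $\mathbb C^2$. So a unit spinor determines an orthonormal
frame of $TN$, and the frame is parallel along every curve along which the
spinor is parallel.
\end{enumerate}
\end{rem}

For a smooth function $h>0$ on $(\Sigma,\gamma)$, define
$\lambda(\gamma,h)\ge0$ by
\begin{equation}\label{e-lambda}
\lambda(\gamma,h)^2=\inf_{\phi\not\equiv0}
\frac{\int_\Sigma4h^{-1}|\bD\phi|^2\,d\sigma}
     {\int_\Sigma h|\phi|^2\,d\sigma}.
\end{equation}
The operator $2h^{-1}\bD$ is elliptic and self-adjoint on
$L^2(h\,d\sigma)$. Its spectrum is symmetric, since it anticommutes with
$\nu$. Hence there is a smooth $\phi\not\equiv0$ with
$\bD\phi=\frac12\lambda(\gamma,h)\,h\phi$. For a constant $\theta>0$ and a
smooth function $f$ we have
\begin{equation}\label{e-inv}
\lambda(\gamma,\theta h)=\theta^{-1}\lambda(\gamma,h),\qquad
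\lambda(e^{2f}\gamma,e^{-f}h)=\lambda(\gamma,h).
\end{equation}
The second identity follows from the conformal covariance
$\bD_{e^{2f}\gamma}(e^{-f/2}\phi)=e^{-3f/2}\bD_\gamma\phi$, which leaves
both integrals in \eqref{e-lambda} unchanged.

Finally, let $\Sigma'=\p\Omega\setminus\Sigma$, which may be empty. Let
$W_\pm$ be the space of $W^{1,2}$ spinors on $\Omega$ with $\psi_\pm=0$ on
$\Sigma'$, and set
\begin{equation}\label{e-mu}
\mu=\inf\Big\{\int_\Omega|\nabla\psi|^2:\
\psi\in W_+\cup W_-,\ \int_\Sigma|\psi|^2=1\Big\}.
\end{equation}

\begin{lem}\label{l-lower}
Under the assumptions of Theorem \ref{t-main}, if $\mu>0$ then
$\lambda(\gamma,H+2\mu)\ge1$.
\end{lem}

\begin{proof}
Put $h=H+2\mu>0$, and let $\phi$ be a smooth spinor on $\Sigma$. By Remark
\ref{r-spin}(2) there is $\psi$ with $D\psi=0$ in $\Omega$, $\psi_+=\phi_+$
on $\Sigma$, and $\psi_+=0$ on $\Sigma'$. On $\Sigma'$ we have
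$\la\bD\psi,\psi\ra=0$, so $\la B\psi,\psi\ra=-\frac H2|\psi|^2\le0$ there.
By \eqref{e-mu}, \eqref{e-L} and $R\ge0$,
\[
\mu\int_\Sigma|\psi|^2\le\int_\Omega|\nabla\psi|^2
\le\int_\Sigma\Big(\la\bD\psi,\psi\ra-\frac H2|\psi|^2\Big).
\]
Since $\bD$ is self-adjoint and interchanges the two summands, this gives
\begin{align*}
0&\le\int_\Sigma\Big(2\la\bD\phi_+,\psi_-\ra-\frac h2|\psi_-|^2
      -\frac h2|\phi_+|^2\Big)\\
 &\le\int_\Sigma\Big(\frac2h|\bD\phi_+|^2-\frac h2|\phi_+|^2\Big).
\end{align*}
The same argument applies to $\phi_-$. Adding the two inequalities, we get
$\int_\Sigma4h^{-1}|\bD\phi|^2\ge\int_\Sigma h|\phi|^2$.
\end{proof}

The next lemma makes no reference to $\Omega$.

\begin{lem}\label{l-upper}
Let $\gamma$ be a smooth metric with $K\ge0$ on a two-sphere $\Sigma$, and
let $h>0$ be smooth. Then
\[
\lambda(\gamma,h)\int_\Sigma h\,d\sigma\le M(\gamma).
\]
\end{lem}

\begin{proof}
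Let $\bar K=4\pi/|\Sigma|$ and solve $\Delta_\gamma f=K-\bar K$. For
$0<t\le1$, the metric $e^{2tf}\gamma$ has Gaussian curvature
$e^{-2tf}((1-t)K+t\bar K)>0$. By \eqref{e-inv} and \eqref{e-cont}, the
lemma for the pairs $(e^{2tf}\gamma,e^{-tf}h)$ gives the lemma for
$(\gamma,h)$ as $t\to0$. So we may assume that $K>0$. Scaling $h$ as in
\eqref{e-inv}, it is then enough to show that
\[
\lambda(\gamma,h)>1\quad\Longrightarrow\quad
\int_\Sigma(H_0-h)\,d\sigma\ge0 .
\]

Embed $\Sigma$ in $\R^3$, and write the Euclidean metric on its exterior
$\Sigma\times[0,\infty)$ as $dr^2+\gamma_r$. Let $K_r>0$ and $H_r>0$ be the
Gaussian curvature and the Euclidean mean curvature of the parallel
surface $\Sigma_r$. They satisfy
$\p_r(H_r\,d\sigma_r)=2K_r\,d\sigma_r$. The quasi-spherical equation
\begin{equation}\label{e-QS}
H_r\,\p_ru=u^2\Delta_{\gamma_r}u+K_r(u-u^3),\qquad u(\cdot,0)=H_0/h,
\end{equation}
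has a smooth positive solution for all $r\ge0$, and
\begin{equation}\label{e-C0}
u=1+O(r^{-1})\quad\text{as }r\to\infty .
\end{equation}
This is \cite[Lemmas 2.2 and 2.3]{ST02}; it rests on the maximum principle,
with barriers depending only on $r$. By \cite[(1.6), (1.10)]{ST02}, the
metric
\[
\bar g=u^2dr^2+\gamma_r
\]
is scalar flat, and the second fundamental form of $\Sigma_r$ in $\bar g$
is $u^{-1}$ times the Euclidean one. Thus $\Sigma_r$ has mean curvature
$h_r=H_r/u$ in $\bar g$, with $h_0=h$. By the Gauss equation, the sectional
curvature of $\bar g$ on planes tangent to $\Sigma_r$ is $K_r(1-u^{-2})$.

Put $m(r)=\int_{\Sigma_r}(H_r-h_r)\,d\sigma_r$. By \eqref{e-QS},
\begin{equation}\label{e-mono}
\begin{split}
m'(r)&=\int_{\Sigma_r}\big(2K_r(1-u^{-1})+u^{-2}H_r\,\p_ru\big)\,d\sigma_r\\
&=-\int_{\Sigma_r}K_r\frac{(u-1)^2}{u}\,d\sigma_r\le0 .
\end{split}
\end{equation}
We must show that $m(0)\ge0$. Let $\lambda(r)=\lambda(\gamma_r,h_r)$, so
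that $\lambda(0)>1$. Identify the spinor bundles of $\bar g$ over the
surfaces $\Sigma_r$ by parallel transport along the $r$-lines. The
coefficients of the elliptic operators $2h_r^{-1}\bD$ then depend smoothly
on $r$, so $\lambda(r)$ is continuous. There are two cases.

\smallskip
\noindent{\bf Case 1}: $\lambda(r)>1$ for all $r$. Since $\bD$ is
intrinsic, we may compute it with $\Sigma_r$ regarded as a surface in
$\R^3$. By \eqref{e-B}, a constant unit spinor $\xi$ on $\R^3$ satisfies
$\bD\xi=\frac12H_r\xi$. Using $\xi$ in \eqref{e-lambda}, we obtain
\[
0\le\int_{\Sigma_r}\Big(\frac{H_r^2}{h_r}-h_r\Big)d\sigma_r
=2m(r)+\int_{\Sigma_r}H_r\frac{(u-1)^2}{u}\,d\sigma_r .
\]
The last integral is $O(r^{-1})$ by \eqref{e-C0}, because
$\int_{\Sigma_r}H_r\,d\sigma_r=M(\gamma)+8\pi r$. As $m(0)\ge m(r)$,
letting $r\to\infty$ gives $m(0)\ge0$.

\smallskip
\noindent{\bf Case 2}: There is a first $s>0$ with $\lambda(s)=1$. We work
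in the metric $\bar g$, with $\nu=u^{-1}\p_r$. Choose $\phi\not\equiv0$ on
$\Sigma_s$ with $\bD\phi=\frac12h_s\phi$, that is, $B\phi=0$. Extend $\phi$
by parallel transport along the $r$-lines. Then $\nabla_\nu\phi=0$, so
\eqref{e-B} shows that $D\phi=0$ at every point of $\Sigma_s$. Consider the
smooth function
\begin{align*}
q(r)&=\int_{\Sigma_r}\Big(\frac{|\bD\phi|^2}{h_r}
       -\frac{h_r}4|\phi|^2\Big)d\sigma_r\\
&=\int_{\Sigma_r}\frac{|B\phi|^2}{h_r}\,d\sigma_r
 +\int_{\Sigma_r}\la B\phi,\phi\ra\,d\sigma_r .
\end{align*}
We have $q(s)=0$, and $q(r)\ge0$ for $r\le s$ because $\lambda(r)\ge1$
there. Hence $q'(s)\le0$.

In the second line, the first integral vanishes to second order at $r=s$.
To differentiate the other one, apply \eqref{e-L} to $\Sigma\times[r,s]$.
There the scalar curvature is zero, the volume element is
$u\,dr\,d\sigma_r$, and on the inner boundary $B$ changes sign with the
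normal. It follows that
\[
0\ge q'(s)=\int_{\Sigma_s}\big(|\nabla\phi|^2-|D\phi|^2\big)u\,d\sigma_s
=\int_{\Sigma_s}|\nabla\phi|^2u\,d\sigma_s .
\]
So $\phi$ is parallel along $\Sigma_s$. By Remark \ref{r-spin}(3), the
ambient tangent bundle has a frame which is parallel along $\Sigma_s$.
Therefore the sectional curvature $K_s(1-u^{-2})$ of the tangent planes of
$\Sigma_s$ vanishes. Thus $u\equiv1$ on $\Sigma_s$, and \eqref{e-mono}
gives $m(0)\ge m(s)=0$.
\end{proof}

It remains to consider $\mu=0$.

\begin{lem}\label{l-flat}
Under the assumptions of Theorem \ref{t-main}, suppose that $\mu=0$. Then
$W_+\cup W_-$ contains a parallel spinor of unit length. Moreover, there
are a smooth convex body $C\subset\R^3$ and an isometry $x$ from a collar
of $\Sigma$ in $\Omega$ onto a collar of $\p C$ in $C$.
\end{lem}

\begin{proof}
Take a minimizing sequence for \eqref{e-mu}, which we may assume lies in
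one of the closed subspaces $W_\pm$. Since $\Omega$ is connected, the
Poincar\'e inequality for $|\psi|$ gives
\[
\int_\Omega|\psi|^2\le
c\Big(\int_\Omega|\nabla\psi|^2+\int_\Sigma|\psi|^2\Big),
\]
so the sequence is bounded in $W^{1,2}$. A weak limit is parallel and lies
in the same subspace. It is nonzero because the trace map into
$L^2(\Sigma)$ is compact. Being parallel, it is smooth and has constant
length, which we scale to $1$.

By Remark \ref{r-spin}(3), $\Omega$ has a parallel orthonormal coframe
$\omega^1,\omega^2,\omega^3$. These forms are closed, so $\omega^k=dx^k$ on
a collar of the sphere $\Sigma$. The map $x=(x^1,x^2,x^3)$ is a local
isometry into $\R^3$. By the theorem of Chern and Lashof \cite{CL}, a
closed connected orientable surface immersed in $\R^3$ with $K\ge0$ is
embedded and bounds a convex body. Thus $x$ maps $\Sigma$
diffeomorphically onto the boundary of a convex body $C$.

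At a point with $K>0$ we have $H^2\ge4K>0$, so $H>0$ by (a). Hence
$dx(\nu)$ is the outward normal of $C$ at that point, and by continuity on
all of $\Sigma$. Since $x$ is a local isometry which is injective on the
compact set $\Sigma$, it maps a thinner collar isometrically onto a collar
of $\p C$ in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} (i)]
If $\mu>0$, then Lemmas \ref{l-lower} and \ref{l-upper} give
\[
\int_\Sigma(H+2\mu)\,d\sigma\le M(\gamma),
\]
which is \eqref{e-gap}. If $\mu=0$, then Lemma \ref{l-flat} gives a convex
isometric embedding of $\Sigma$ with $H_0=H$, so $\mBY=0$.
\end{proof}

\section{Rigidity}\label{s-rig}

By \eqref{e-gap}, zero mass forces $\mu=0$. All that is left is to pass
from the collar in Lemma \ref{l-flat} to the whole of $\Omega$.

\begin{lem}\label{l-connected}
Under the assumptions of Theorem \ref{t-main}, if $\mu=0$ then
$\p\Omega=\Sigma$.
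\end{lem}

\begin{proof}
Let $\psi$ be the parallel unit spinor of Lemma \ref{l-flat}, and define a
vector field $V$ by $g(V,Y)=\la iY\cdot\psi,\psi\ra$. It is parallel, so
its flux through $\p\Omega$ is zero. Near $\Sigma$, the isometry $x$ sends
$V$ to a constant vector field, whose flux through $\p C$ is zero. Hence
the flux of $V$ through $\Sigma'$ is zero as well. But $\psi$ lies in $W_+$
or in $W_-$, so $g(V,\nu)=|\psi_+|^2-|\psi_-|^2$ is identically $-1$ or
identically $1$ on $\Sigma'$. Therefore $\Sigma'$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} (ii)]
Suppose that $\mBY=0$. Then $\mu=0$ by \eqref{e-gap}. By Lemmas
\ref{l-flat} and \ref{l-connected}, we can use $x$ to replace the convex
body $C\subset\R^3$ by $\Omega$. The result is a smooth, complete,
connected, flat manifold $N$ without boundary, which agrees with $\R^3$
outside a compact set. Its asymptotic volume ratio is $1$. By the equality
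case of the Bishop-Gromov inequality, there is an isometry $F:N\to\R^3$. On
the connected open set $\R^3\setminus C$, the map $F$ is the restriction of
a Euclidean isometry. Hence $F(\Omega)$ is congruent to $C$.
\end{proof}

\begin{rem}
The proof gives a little more than Theorem \ref{t-main}. Under (a)--(c),
the lower bound \eqref{e-gap} always holds, and its right side is positive
unless $(\Omega,g)$ is a Euclidean convex body.
\end{rem}

\end{document}
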